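\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\dd}{{\rm d}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Regularized $\boldsymbol{\zeta_\Delta(1)}$ for Polyhedra via the Resolvent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Delta$ be the Friedrichs Laplacian of a smooth or polyhedral conformal metric on a compact Riemann surface. Kokotov and Korikov expressed the constant term of $\zeta_\Delta(s)$ at $s=1$ through the Robin mass and, explicitly, through the prime form and the Abel map. We give a short proof of these formulas. The heat kernel of a cone and the weighted elliptic estimates at the vertices are replaced by one estimate in a disc containing no vertex and by the monotonicity of a series with non-negative terms. The same proof covers curved metrics with conical points of arbitrary angles.
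\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification:} 58J50; 58J52; 30F10; 30F45

\section{Introduction}

Consider a compact connected Riemann surface $X$ of genus $g$ with $M\ge0$ marked points, and write $\dot X=X\setminus\{P_1,\dots,P_M\}$. We call a smooth conformal metric $\rho^{-2}|\dd z|^2$ on $\dot X$ {\it conical} if, in a holomorphic coordinate $\xi$ centred at each $P_k$, it has the form
\begin{equation}\label{conical}
|\xi|^{2b_k}{\rm e}^{\varphi(\xi)}|\dd\xi|^2,\qquad b_k>-1,\qquad |\varphi|+|\xi|\,|\nabla\varphi|=O(1).
\end{equation}
This class contains
\begin{itemize}\itemsep=0pt
\item all smooth conformal metrics on $X$ (take $M=0$);
\item all polyhedral, or Troyanov, metrics $\mathfrak T$. These are flat on $\dot X$, have angles $2\pi(b_k+1)$ at $P_k$, where $\sum_kb_k=2g-2$, and satisfy \eqref{conical} with constant $\varphi$ in suitable coordinates \cite{Troyanov}.
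\end{itemize}
Let $\dd S$ be the area element of a conical metric and $A$ its total area. Let $\Delta$ be the Friedrichs extension in $L_2(\dd S)$ of the operator $-4\rho^2\partial\overline\partial$ defined on $C_0^\infty(\dot X)$. Its spectrum is a sequence $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ (see Section~\ref{Green sec}), and we are concerned with the number
\[
\reg\zeta_\Delta(1)=\lim_{s\to1}\left(\zeta_\Delta(s)-\frac{A}{4\pi(s-1)}\right),\qquad \zeta_\Delta(s)=\sum_{n\ge1}\lambda_n^{-s}.
\]
For polyhedra it was computed by Kokotov and Korikov \cite[Theorems 1.2 and 1.3]{KK}. The purpose of this note is to give a short proof of their result. As in \cite{KK}, the computation has three parts.

{\bf 1.} Let $G$ be the Green function, that is, the kernel of the operator that inverts $\Delta$ on functions of zero mean and annihilates constants. With $d$ denoting the geodesic distance, the Robin mass is
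\[
m(x)=\lim_{y\to x}\left[G(x,y)+\frac{\log d(x,y)}{2\pi}\right],\qquad x\in\dot X.
\]

\begin{Theorem}\label{thm Steiner}
For every conical metric, the series $\zeta_\Delta(s)$ converges for $\Re s>1$ and continues meromorphically to $\Re s>1/2$, its only pole there being $s=1$. The function $m$ is integrable, and
\begin{equation}\label{Steiner}
\reg\zeta_\Delta(1)=\int_Xm\,\dd S+\frac{\gamma-\log2}{2\pi}A,
\end{equation}
where $\gamma$ is Euler's constant.
\end{Theorem}

For smooth metrics, \eqref{Steiner} is due to Morpurgo and Steiner \cite{Mor,Steiner}; we do not use this case. The extension to polyhedra in \cite[Section~3]{KK} requires Carslaw's contour integral for the heat kernel of a cone, a global heat parametrix, a description of $\Dom\Delta$ by asymptotics at the vertices, and estimates in Kondrat'ev spaces. Recently Kalaj \cite{Kalaj} proved the analogous formula for the Dirichlet Laplacian on any bounded planar open set. His proof rests on the domination of the Dirichlet heat kernel by the Euclidean one, which fails on a closed surface.

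We work with the series
\begin{equation}\label{T def}
T(x,t)=\sum_{n\ge1}e_n(x)^2\left(\frac1{\lambda_n}-\frac1{\lambda_n+t}\right),\qquad t>0,
\end{equation}
where $\{e_n\}_{n\ge0}$ is a real orthonormal basis of eigenfunctions. Studying \eqref{T def} by comparing the resolvent kernel with the Bessel function $K_0$ is Carleman's classical method \cite{Carleman}; see also \cite{Pleijel}. Resolvent asymptotics of this kind for smooth closed surfaces are given in \cite{Fay} and applied in \cite{KKspin}. What we add is the observation that, for \eqref{Steiner}, {\it no model of the vertex is needed}. If $x$ lies at distance about $r$ from the vertices, a disc of radius about $r$ determines $T(x,t)$ for $t\ge r^{-2}$, up to an error $O(1/(r\sqrt t))$. For smaller $t$ the trivial inequality $0\le T(x,t)\le T(x,r^{-2})$ is enough.

{\bf 2.} Fix a canonical basis of cycles on $X$. Let $\mathbb B$ be the period matrix, $\mathscr A$ the Abel map and $E$ the prime form. Following E.~and H.~Verlinde \cite{Ver}, put
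\begin{gather}
q(x,y)=\Im\mathscr A(x-y)^{\mathsf T}(\Im\mathbb B)^{-1}\Im\mathscr A(x-y),\qquad F(x,y)=|E(x,y)|^2{\rm e}^{-2\pi q(x,y)},\nonumber\\
\Phi(x,y)=-\frac1{4\pi}\log\frac{F(x,y)}{\rho(x)\rho(y)}.\label{Phi}
\end{gather}
(For $g=0$ one has $q=0$, and $E(x,y)=x-y$ in an affine coordinate.) In Section~\ref{Green sec} we obtain $G$ from $\Phi$ by subtracting averages, which gives
\begin{equation}\label{int m}
\int_Xm\,\dd S=-\frac1A\int_X\int_X\Phi(x,y)\,\dd S(x)\dd S(y).
\end{equation}
Inserting \eqref{int m} and \eqref{Phi} into \eqref{Steiner}, one gets the explicit formula.

\begin{Theorem}\label{thm explicit}
For every conical metric, and in particular for smooth and Troyanov metrics,
\begin{equation}\label{explicit}
\reg\zeta_\Delta(1)=\frac A{2\pi}\left[\gamma-\log2+\int_X\int_X\left(\log\frac{|E(x,y)|}{\rho^{1/2}(x)\rho^{1/2}(y)}-\pi q(x,y)\right)\frac{\dd S(x)\dd S(y)}{A^2}\right].
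\end{equation}
\end{Theorem}

\begin{Remark}
In \cite[Theorem 1.3]{KK} the coefficient of $q$ appears as $2\pi$. This is a misprint. The formulas from which it is derived there give $\pi$, and for $g\ge1$ only $\pi$ makes the integrand single-valued (see Section~\ref{Green sec}).
\end{Remark}

{\bf 3.} The Troyanov metric itself can be written in terms of $F$ and the divisor $\sum_kb_kP_k$; see \eqref{Troy}. For a polyhedron of given area, \eqref{explicit} then involves only this divisor and the holomorphic invariants of $X$.

The paper \cite{KK} also treats sewn polyhedra and non-Friedrichs extensions on a tetrahedron; those separate results are not discussed here. Besides textbook analysis, we use only the basic properties of $E$ and $K_0$ listed in \eqref{prime} and \eqref{Bessel}.

\section{Green function and Troyanov metric}\label{Green sec}

In this section we construct $G$ and prove \eqref{int m}. All functions are real. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L_2(\dd S)$, and $\langle v\rangle=A^{-1}\int_Xv\,\dd S$. The letter $C$ denotes constants that depend only on the surface and the metric.

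\subsection*{The Friedrichs Laplacian}

Fix a smooth conformal metric $\rho_0^{-2}|\dd z|^2$ on $X$ with area element $\dd S_0$, and write $\dd S=W\dd S_0$. As $b_k>-1$, we have $W\in L_p(\dd S_0)$ for some $p>1$, and $\log W\in L_1(\dd S)$.

By the H\"older inequality and the Rellich--Kondrachov theorem, the usual Sobolev space $H^1(X)$ is compactly embedded in $L_2(\dd S)$. The Dirichlet integral is conformally invariant, so the Poincar\'e inequality shows that the form norm of $\Delta$ is equivalent to the norm of $H^1(X)$. Points have zero capacity, hence $C_0^\infty(\dot X)$ is dense in $H^1(X)$. Thus the form domain of $\Delta$ is $H^1(X)$, the spectrum is discrete, and the kernel consists of the constants.

For $v\in L_1(\dd S_0)$, let $Lv=-4\partial\overline\partial v\,\dd^2z$, where $\dd^2z$ is the Lebesgue measure in the coordinate $z$. We understand $Lv$ as a distribution on the {\it whole} of $X$. It depends neither on the coordinate nor on the metric.

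\begin{Lemma}\label{dom lemma}
Let $v\in L_1(\dd S_0)$ and $f\in L_2(\dd S)$. Then $Lv=f\,\dd S$ if and only if $v\in\Dom\Delta$ and $\Delta v=f$.
\end{Lemma}

\begin{proof}
If $\Delta v=f$, then $Lv=f\,\dd S$, because $C^\infty(X)$ lies in the form domain. Conversely, let $Lv=f\,\dd S$. Testing against $1$ gives $\langle f\rangle=0$, so $f=\Delta v'$ for some $v'\in\Dom\Delta$. Then $L(v-v')=0$, and $v-v'$ is constant by Weyl's lemma.
\end{proof}

\subsection*{Verlinde formula for conical metrics}

The prime form $E$ is an antisymmetric holomorphic $(-1/2)$-differential in each variable on the universal cover. It vanishes only when $x$ and $y$ lie over the same point of $X$. Its modulus is unchanged when $x$ goes around an $a$-cycle, and
\begin{equation}\label{prime}
\begin{gathered}
E(x,y)=\pm(x-y)\bigl(1+O(|x-y|^2)\bigr)\quad\text{near the diagonal, in any local coordinate},\\
|E|\mapsto|E|\exp\bigl(\pi\Im\mathbb B_{jj}+2\pi\Im\mathscr A_j(x-y)\bigr)\quad\text{when $x$ goes around the $j$-th $b$-cycle}
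\end{gathered}
\end{equation}
(see \cite[Chapter II]{Fay1}). The function $q$ is also unchanged along the $a$-cycles, and it increases by $\Im\mathbb B_{jj}+2\Im\mathscr A_j(x-y)$ along the $j$-th $b$-cycle. Hence $F$ is single-valued, and $\Phi$ is a symmetric function.

Define $\Phi_0$ by \eqref{Phi} with $\rho_0$ in place of $\rho$. It is smooth off the diagonal, and near the diagonal it equals $-\frac1{2\pi}\log|x-y|$ plus a smooth function. Moreover,
\begin{equation}\label{L Phi}
L\Phi_0(x,\cdot)=\delta_x+\nu,
\end{equation}
where $\nu$ is a smooth $2$-form {\it independent of $x$}. Indeed, $\log|E(x,y)|$ is harmonic in $y\ne x$. Also, locally $\Im\mathscr A(x-y)=h(x)-h(y)$ with $h$ harmonic, so the terms of $q$ that involve $x$ are harmonic in $y$.

The map $x\mapsto\Phi_0(x,\cdot)$ is continuous from $X$ to $L_l(\dd S_0)$ for every finite $l$, and therefore to $L_2(\dd S)$. In particular, $\alpha_0(x)=\langle\Phi_0(x,\cdot)\rangle$ is continuous on $X$.

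\begin{Lemma}\label{Green lemma}
The Green function is
\begin{equation}\label{Green}
G_x(y):=G(x,y)=\Phi_0(x,y)-\alpha_0(x)-\alpha_0(y)+\langle\alpha_0\rangle,
\end{equation}
and $LG_x=\delta_x-A^{-1}\dd S$. Every $v\in\Dom\Delta$ is continuous on $X$ and satisfies
\begin{equation}\label{reproduce}
v(x)=\langle v\rangle+(G_x,\Delta v).
\end{equation}
\end{Lemma}

\begin{proof}
Take \eqref{Green} as the definition of $G$. Then $G$ is symmetric, $\langle G_x\rangle=0$, and $x\mapsto G_x$ is continuous from $X$ to $L_2(\dd S)$. Averaging \eqref{L Phi} over $x$ gives $L\alpha_0=A^{-1}\dd S+\nu$, whence $LG_x=\delta_x-A^{-1}\dd S$.

For $f\in L_2(\dd S)$, the function $v(x)=(G_x,f)$ is continuous. By symmetry and Fubini's theorem, $\langle v\rangle=0$ and $Lv=(f-\langle f\rangle)\dd S$. By Lemma~\ref{dom lemma}, $v$ is the solution of $\Delta v=f-\langle f\rangle$ with zero mean. So $G$ is the Green function, and \eqref{reproduce} follows.
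\end{proof}

The right-hand side of \eqref{Green} does not change if a term of the form $l(x)+l(y)$ is added to $\Phi_0$. Since $\Phi=\Phi_0-\frac1{8\pi}(\log W(x)+\log W(y))$, we obtain
\[
G(x,y)=\Phi(x,y)-\alpha(x)-\alpha(y)+\langle\alpha\rangle,\qquad \alpha(x):=\langle\Phi(x,\cdot)\rangle=-\frac{\log W(x)}{8\pi}+O(1).
\]
By \eqref{prime}, $\Phi(x,y)+\frac1{2\pi}\log d(x,y)\to0$ as $y\to x\in\dot X$. Therefore
\begin{equation}\label{mass}
m=\langle\alpha\rangle-2\alpha=\frac{\log W}{4\pi}+O(1).
\end{equation}
Thus $m$ is integrable and $\int_Xm\,\dd S=-A\langle\alpha\rangle$, which is \eqref{int m}.

\subsection*{Troyanov metric in arbitrary genus}

The usual construction of flat metrics from potentials takes the following form. Let $\omega\ne0$ be a meromorphic differential with divisor $\sum_j\mu_jQ_j$, so that $\sum_j\mu_j=2g-2=\sum_kb_k$. Fix any local parameters at the points $P_k$ and $Q_j$. Then, up to a positive constant factor,
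\begin{equation}\label{Troy}
\mathfrak T=|\omega|^2\prod_kF(\cdot,P_k)^{b_k}\prod_jF(\cdot,Q_j)^{-\mu_j}.
\end{equation}
Indeed, the exponents sum to zero, so the product of the factors $F$ is a function, and $\nu$ cancels when \eqref{L Phi} is applied to its logarithm. The singularities at the $Q_j$ cancel against those of $|\omega|^2$. Hence the logarithm of the density in \eqref{Troy} is harmonic on $\dot X$, and near $P_k$ it equals $2b_k\log|\xi|$ plus a harmonic function. Two metrics with this property are proportional, since the logarithm of their ratio is harmonic on $X$.

\section{Steiner formula for conical metrics}\label{Steiner sec}

In this section we prove Theorem~\ref{thm Steiner}. Put $c_0=(\gamma-\log2)/2\pi$ and $R=(\Delta+t)^{-1}$. By \eqref{reproduce}, $(G_x,e_n)=e_n(x)/\lambda_n$ for $n\ge1$. Applying \eqref{reproduce} to $RG_x$, which has zero mean, we see that the series \eqref{T def} converges and
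\begin{equation}\label{T res}
T(x,t)=t\,(G_x,\Delta RG_x)=t\,(RG_x)(x).
\end{equation}
Our task is to estimate
\[
D(x,t)=T(x,t)-\frac{\log t}{4\pi}-m(x)-c_0.
\]

\subsection{Discs containing no vertex}

To each $x\in\dot X$ we assign a radius $r=r(x)\in(0,1]$ and a holomorphic coordinate $z$, with $z(x)=0$, on a disc $\{|z|<r\}\subset\dot X$. We require that the metric in this disc be $w(z)|\dd z|^2$ with
\begin{equation}\label{w}
|w(z)-1|\le\frac{|z|}{2r}.
\end{equation}

Suppose first that $x$ lies in a small fixed neighbourhood of $P_k$. Let $\sigma(\xi)$ be the density in \eqref{conical} and $\xi_0=\xi(x)$. Take
\[
z=\sigma(\xi_0)^{1/2}(\xi-\xi_0),\qquad r=c\,|\xi_0|^{1+b_k},
\]
so that $w=\sigma(\xi)/\sigma(\xi_0)$. If the constant $c>0$ is small, the disc lies in $\{|\xi-\xi_0|<|\xi_0|/2\}$. There $|\nabla\log\sigma|\le C/|\xi_0|$, so $|\log w|\le Cc|z|/r$ with $C$ independent of $c$. This gives \eqref{w} for small $c$. Outside these neighbourhoods, a small constant $r$ will do, by compactness.

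With this choice,
\begin{equation}\label{r facts}
|m|\le C(1+|\log r|),\qquad \int_X\frac{1+|\log r|}{r}\,\dd S<\infty.
\end{equation}
The first inequality follows from \eqref{mass}. The second holds because $r^{-1}\dd S\le C|\xi|^{b_k-1}\dd^2\xi$ near $P_k$, and $b_k>-1$.

\subsection{Estimate of the remainder}

Recall that $\frac1{2\pi}K_0(\sqrt t\,|z|)$ is a fundamental solution of $-\nabla^2+t$ in the plane, and that
\begin{equation}\label{Bessel}
K_0(\tau)=-\log\frac\tau2-\gamma+o(1)\quad(\tau\to0),\qquad K_0(\tau),\ K_0'(\tau)=O({\rm e}^{-\tau})\quad(\tau\to\infty).
\end{equation}

\begin{Lemma}\label{local lemma}
If $x\in\dot X$ and $t\ge r(x)^{-2}$, then $|D(x,t)|\le C/\bigl(r(x)\sqrt t\bigr)$.
\end{Lemma}

\begin{proof}
Put $K(z)=\frac1{2\pi}K_0(\tau)$, where $\tau=\sqrt t\,|z|$. Let $\chi(z)=\chi_1(|z|/r)$, where $\chi_1$ is a fixed smooth function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Extend $u=\chi K$ by zero to $X$. Then
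\[
Lu+tu\,\dd S=\delta_x+f\,\dd S,\qquad wf=t(w-1)\chi K-2\nabla\chi\cdot\nabla K-K\nabla^2\chi.
\]
By \eqref{w}, we have $1/2\le w\le3/2$, and the first term of $wf$ is at most $C\sqrt t\,r^{-1}\tau K_0(\tau)$ in modulus. The other two terms are supported where $\tau\ge1/2$. As $r^{-2}\le\sqrt t\,r^{-1}$, they are at most $C\sqrt t\,r^{-1}(|K_0'(\tau)|+K_0(\tau))$. Hence $|f|\le C\sqrt t\,r^{-1}{\rm e}^{-\tau/2}$, and rescaling $z$ gives
\begin{equation}\label{norms}
\|u\|\le C/\sqrt t,\qquad\|f\|\le C/r.
\end{equation}

The delta functions cancel in $Lv$, where $v=G_x-u$. By Lemma~\ref{dom lemma}, $v\in\Dom\Delta$ and
\begin{equation}\label{Delta v}
\Delta v=tu-f-A^{-1}.
\end{equation}
Equivalently, $(\Delta+t)v=tG_x-f-A^{-1}$, so that
\[
v=tRG_x-\psi-(At)^{-1},\qquad\psi:=Rf.
\]
All the terms here are continuous, and we evaluate them at $x$. Since $d(x,y)/|z(y)|\to1$ as $y\to x$, the definition of $m$ and \eqref{Bessel} give $v(x)=m(x)+\frac1{4\pi}\log t+c_0$. Together with \eqref{T res}, this yields
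\[
D(x,t)=\psi(x)+(At)^{-1}.
\]
To find $\psi(x)$, use \eqref{reproduce} with $G_x=u+v$, the symmetry of $\Delta$, and \eqref{Delta v}:
\begin{align*}
\psi(x)&=\langle\psi\rangle+(u,\Delta\psi)+(\Delta v,\psi)\\
&=\langle\psi\rangle+(u,f-t\psi)+(tu-f-A^{-1},\psi)=(u,f)-(f,Rf).
\end{align*}
Finally, $\|R\|\le1/t$, so \eqref{norms} implies
\[
|D(x,t)|\le\frac C{r\sqrt t}+\frac C{r^2t}+\frac1{At}.
\]
The lemma follows, because $r\le1\le r\sqrt t$.
\end{proof}

The points too close to a vertex for Lemma~\ref{local lemma} are handled by monotonicity.

\begin{Lemma}\label{global lemma}
For all $x\in\dot X$ and $t\ge1$,
\[
|D(x,t)|\le\frac C{\sqrt t}\cdot\frac{1+|\log r(x)|}{r(x)}.
\]
\end{Lemma}

\begin{proof}
Only the range $1\le t<r^{-2}$ remains. Each term of \eqref{T def} is non-negative and non-decreasing in $t$. Lemma~\ref{local lemma} at $t=r^{-2}$ and \eqref{r facts} therefore give
\[
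0\le T(x,t)\le T(x,r^{-2})\le C(1+|\log r|).
\]
The same bound holds for $\log t$ and $|m(x)|$, hence for $|D(x,t)|$. It remains to note that $1/(r\sqrt t)>1$.
\end{proof}

\subsection{Passage to the $\zeta$-function}

\begin{proof}[Proof of Theorem \ref{thm Steiner}]
Denote the right-hand side of \eqref{Steiner} by $Z$. Integrating the estimate of Lemma~\ref{global lemma} over $X$ and using \eqref{r facts}, we get
\begin{equation}\label{T asymp}
T(t):=\sum_{n\ge1}\frac{t}{\lambda_n(\lambda_n+t)}=\frac A{4\pi}\log t+Z+O(t^{-1/2}),\qquad t\ge1.
\end{equation}
For $0<t\le1$ we have $T(t)\le t\sum_{n\ge1}\lambda_n^{-2}=t\int_X\|G_x\|^2\,\dd S(x)\le Ct$.

Euler's beta integral gives
\[
\lambda^{-s}=\frac{\sin\pi(s-1)}\pi\int_0^\infty\frac{t}{\lambda(\lambda+t)}\,t^{-s}\,\dd t,\qquad\lambda>0,\quad1<\Re s<2.
\]
Sum this over $\lambda=\lambda_n$. For real $s$, Tonelli's theorem and the bounds on $T$ show that the series converges, so it converges absolutely whenever $\Re s>1$. By Fubini's theorem and \eqref{T asymp}, for $1<\Re s<2$,
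\[
\zeta_\Delta(s)=\frac{\sin\pi(s-1)}\pi\int_0^\infty T(t)\,t^{-s}\,\dd t=\frac{\sin\pi(s-1)}\pi\left[\frac A{4\pi(s-1)^2}+\frac Z{s-1}+H(s)\right],
\]
where
\[
H(s)=\int_0^1T(t)\,t^{-s}\,\dd t+\int_1^\infty\left(T(t)-\frac A{4\pi}\log t-Z\right)t^{-s}\,\dd t
\]
is holomorphic for $1/2<\Re s<2$. This provides the continuation. Since $\pi^{-1}\sin\pi(s-1)=(s-1)+O\bigl((s-1)^3\bigr)$, we conclude that
\[
\zeta_\Delta(s)=\frac A{4\pi(s-1)}+Z+O(s-1).
\]
This proves Theorem~\ref{thm Steiner} and, in view of \eqref{int m}, also Theorem~\ref{thm explicit}.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{Carleman}
Carleman T., Propri\'et\'es asymptotiques des fonctions fondamentales des membranes vibrantes, in C.~R. 8\`eme Congr\`es des Math\'ematiciens Scandinaves (Stockholm, 1934), Lund, 1935, 34--44.

\bibitem{Fay1}
Fay J., Theta functions on Riemann surfaces, {\it Lecture Notes in Math.}, Vol.~352, Springer, Berlin, 1973.

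\bibitem{Fay}
Fay J., Kernel functions, analytic torsion, and moduli spaces, {\it Mem. Amer. Math. Soc.} {\bf 96} (1992), no.~464.

\bibitem{Kalaj}
Kalaj D., Regularized Dirichlet traces: stability of the ball and boundary corrections, arXiv:2612.05982.

\bibitem{KKspin}
Kokotov A., Korikov D., Determinants of pseudo-laplacians and $\zeta^{({\rm reg})}(1)$ for spinor bundles over Riemann surfaces, arXiv:2403.12472.

\bibitem{KK}
Kokotov A.Yu., Korikov D.V., Regularized $\zeta_\Delta(1)$ for polyhedra, {\it SIGMA} {\bf 22} (2026), 018, 31~pages, arXiv:2502.03351.

\bibitem{Mor}
Morpurgo C., The logarithmic Hardy--Littlewood--Sobolev inequality and extremals of zeta functions on $S^n$, {\it Geom. Funct. Anal.} {\bf 6} (1996), 146--171.

\bibitem{Pleijel}
Pleijel \AA., A study of certain Green's functions with applications in the theory of vibrating membranes, {\it Ark. Mat.} {\bf 2} (1954), 553--569.

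\bibitem{Steiner}
Steiner J., A geometrical mass and its extremal properties for metrics on $S^2$, {\it Duke Math.~J.} {\bf 129} (2005), 63--86.

\bibitem{Troyanov}
Troyanov M., Les surfaces euclidiennes \`a singularit\'es coniques, {\it Enseign. Math.} {\bf 32} (1986), 79--94.

\bibitem{Ver}
Verlinde E., Verlinde H., Chiral bosonization, determinants and the string partition function, {\it Nuclear Phys.~B} {\bf 288} (1987), 357--396.

\end{thebibliography}
\end{document}
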